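\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\S{{\mathbb S}}
\def\Z{{\cal Z}}

\title{Restricted equilibrium ensembles in two dimensions: Exact equation
of state of a model with liquid, crystal and glass phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact equation of state of a two-dimensional model glass}
\institute{}

\pacs{05.70.Ce}{Thermodynamic functions and equations of state}
\pacs{64.60.My}{Metastable phases}
\pacs{05.50.+q}{Lattice theory and statistics}

\abstract{
We solve a compressible model of a glass in two dimensions. It is a lattice
gas with finite-range interactions, confined by a piston, with Markovian
dynamics obeying detailed balance. When hops by one site are switched off,
phase space splits into exponentially many sectors, each a frozen pattern of
wandering antiphase boundaries. The remaining degrees of freedom form a
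two-dimensional system of mutually avoiding lines in this self-generated
disorder. We find the partition function of every sector, at any finite size,
as an explicit product, and carry out the quenched average. This gives the
equation of state of the glass for all pressures, temperatures and points of
preparation, together with those of the liquid and the crystal. The glass has
a phase transition of its own, at which it jams at a history-dependent density.
}

\begin{document}
\maketitle

A glass has a reproducible density and compressibility, although it explores
only a small part of its phase space. One can try to calculate such properties
by summing Boltzmann weights over the accessible part, or sector, and then
averaging over the sectors into which the sample may have frozen. Dhar and
Lebowitz \cite{DL} carried this out exactly for a lattice gas on a line, in
which particles hop by one or two sites and the shorter hops stop in the glass.
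Their solution rests on the independence of the gaps between particles, which
is special to one dimension. They pointed out two limitations: the model has no
crystal, and the sector partition functions of the higher-dimensional models
they considered had not been calculated.

In this paper we obtain the exact equation of state of a two-dimensional model
glass that has a crystalline phase. The model has the same two kinds of hops,
and is compressed by a piston. A sector does not break up into independent
gaps or cells, and its free energy has a singularity inside the glass phase.
Nevertheless, the partition function of every sector can be found, and the
area per particle is an elementary function of pressure, temperature and one
parameter that records the history. We know of no earlier solution of this
kind for a short-range model in more than one dimension.

Restricted ensembles have long been used for metastable states and broken
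ergodicity \cite{PL,palmer}. We use the pico-canonical version of
\cite{dhar,DL}. Equations of state of glasses have since been derived in the
limit of infinite dimension \cite{rainone}. In two dimensions, kinetically
constrained models \cite{ritort} and random tilings \cite{garrahan} have been
studied as glasses mainly for their dynamics. The quenched free energy of
non-crossing lines in an externally imposed random medium has been studied with
replicas and by numerical transfer matrices \cite{kardar,mu}.

Several of our tools are well known. Non-crossing domain walls are free
fermions, and disappear at a Kasteleyn or Pokrovsky-Talapov transition
\cite{kasteleyn,PT,blote}. Baxter showed that the partition function of an
integrable model does not change when its rapidity lines are deformed
\cite{baxter}, and this has been used to solve models on non-periodic tilings
\cite{korepin,kenyon}. The polynomial basis we use is that of factorial Schur
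functions and of walks in inhomogeneous space \cite{bump,assiotis}. What we add
is a particle model whose own frozen defects act as rapidity lines, at all
temperatures and pressures, and the exact thermodynamics that follows. As in
\cite{DL}, the glass transition itself is imposed by setting some rates to zero.

\section{Definition of the model}

We take a square lattice with $M$ rows, labelled by $j$ modulo $M$, where
$M\ge4$ is even. Row $j$ has particles at integer positions
$X_{0,j}<X_{1,j}<\dots<X_{N,j}$. The first particles of the rows form a fixed
wall, and the last ones form a rigid piston at position $L$. Both are
corrugated: $(X_{0,j},X_{N,j})$ equals $(0,L)$ in even rows and $(1,L+1)$ in
odd rows. Gap $i$ of a row, for $0\le i\le N-1$, has length
$\Delta=X_{i+1,j}-X_{i,j}$.

Two neighboring rows, an even one $e$ and an odd one $o$, are joined by a
zigzag of bonds, which visits their particles in the order
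\be
X_{0,e},\ X_{0,o},\ X_{1,e},\ X_{1,o},\ \dots,\ X_{N,e},\ X_{N,o}.
\ee
The length $d$ of a bond is the increase of $X$ along it. A bond is
{\it rising} if it goes from row $j$ to row $j+1$, and {\it falling} if it goes
from row $j+1$ to row $j$. Each gap is spanned by two consecutive bonds above
it, and by two below it. The first and last bonds of a zigzag always have
length 1, and are inert. Each of the other $2N-1$ bonds has an internal state
$\tau=0$ or $1$, and is called excited if $\tau=1$.

The allowed configurations are defined by three rules:\\
a) Every gap has $2\le\Delta\le5$.\\
b) Two consecutive bonds never both have even length.\\
c) Every bond has $1\le d\le4$, with two changes for excited bonds. An excited
rising bond cannot have length 4. An excited falling bond whose two neighbors
in the zigzag have length 3 may have length 0, but not length 2.

These rules are translation invariant in the bulk, and of finite range. In the
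densest configuration all bonds have length 1, and the particles fill one
checkerboard sublattice. The Hamiltonian is
\be
H=J\,N_{\rm odd}+E\sum_{\rm bonds}\tau+pML,
\ee
where $N_{\rm odd}$ is the number of gaps of odd length, and $p>0$ is the
pressure. We write $\beta=1/k_BT$, and
\be
x=e^{-\beta p},\qquad \epsilon=e^{-\beta E},\qquad
c=\frac{\epsilon}{1+\epsilon}.
\ee

The dynamics has four kinds of moves:\\
i) A particle hops by one site along its row.\\
ii) A particle hops by two sites along its row, or a bond changes its state
$\tau$.\\
iii) The piston moves by two sites.\\
iv) The piston moves by one site.\\
A move of the $a$-th kind has rate $\Gamma_a\exp(-\beta\,\delta H/2)$, where
$\delta H$ is the change in $H$, provided that the new configuration is allowed.
Detailed balance therefore holds. We take $\Gamma_2$ and $\Gamma_3$ to be always
positive. The rates $\Gamma_1$ and $\Gamma_4$ vanish in some region of the
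$(p,T)$ plane, the glassy region, and are positive outside it.

\section{Sector decomposition and the restricted ensemble}

Write the length of each bond as $d=1+\eta+2k$, with $\eta\in\{0,1\}$ and $k$ an
integer. The length of a gap is then $\Delta=2+\eta+2k$, where $\eta$ and $k$ are
sums over the two bonds above it, or equally over the two below it. By rules a)
and b), both $\eta$ and $k$ are 0 or 1 for every gap. Their sums over a row equal
their sums over either adjacent zigzag, and so are the same in all rows. Calling
these sums $m$ and $n$, we have
\be
L=2N+m+2n,\qquad N_{\rm odd}=mM. \label{eqL}
\ee

Give gap $i$ the coordinate $\sigma=i$ in even rows, and $\sigma=i+1/2$ in odd
rows. A gap with $\eta=1$ has exactly one bond with $\eta=1$ above it, and one
below it. These gaps and bonds thus link up into $m$ non-intersecting closed
paths, which we call {\it faults}. In going up one row, a fault steps by $-1/2$
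across a rising bond, or by $+1/2$ across a falling bond. The particles on its
two sides lie on different checkerboard sublattices.

The variables $k$ also form paths. Consider the zigzag between rows $j$ and
$j+1$, and let $R_i$ and $F_i$ be the rising and falling bonds above gap $i$ of
row $j$. Adding one fictitious inert bond, we may list the zigzag as
$F_{-1},R_0,F_0,\dots,F_{N-1},R_N$. Call the space above $F_{i-1}$ and $R_i$
slot $i$, for $0\le i\le N$. The gaps of row $j+1$ are the slots $1,\dots,N$ if
$j$ is even, and $0,\dots,N-1$ if $j$ is odd. The remaining slot has $\eta=k=0$.

Let $a_i$, $b_i$ and $r_i$ be the values of $k$ for the lower gap $i$, for slot
$i$ and for the bond $R_i$. All three are 0 or 1. We have $b_0=r_0$, $r_N=0$, and
\be
k(F_i)=a_i-r_i=b_{i+1}-r_{i+1}.
\ee
So $F_i$ is a vertex with incoming edges $(a_i,r_{i+1})$ and outgoing edges
$(r_i,b_{i+1})$, at which the number of occupied edges is conserved. Its six
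states are listed in table~\ref{tab}. Joining occupied edges without crossings,
we get $n$ closed paths, which we call {\it vacancy lines}. A vacancy line steps
by $+1/2$, or by $-(s+1/2)$ if it passes $s\ge0$ bonds of length zero.

\begin{table}
\caption{The states of the falling bond $F_i$. The weights are summed over
$\tau$ and divided by $1+\epsilon$. In addition, a rising bond with $r_i=1$
has weight $1-c\,\eta(R_i)$.}
\label{tab}
\begin{center}
\begin{tabular}{cccc}
$(a_i,r_{i+1})$ & $(r_i,b_{i+1})$ & $k(F_i)$ & weight\\ \hline
$(0,0)$ & $(0,0)$ & $0$ & $1$\\
$(1,0)$ & $(1,0)$ & $0$ & $1$\\
$(1,0)$ & $(0,1)$ & $1$ & $1$\\
$(0,1)$ & $(1,0)$ & $-1$ & $c\,\eta(F_i)$\\
$(0,1)$ & $(0,1)$ & $0$ & $1$\\
$(1,1)$ & $(1,1)$ & $0$ & $1-c\,\eta(F_i)$
\end{tabular}
\end{center}
\end{table}

Moves ii) and iii) preserve the parities of all positions, and hence the faults.
We now show that they conserve nothing else. As the moves are reversible, it is
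enough to bring any configuration to the one with the same faults, no vacancy
lines and no excited bonds.

First de-excite all bonds of non-zero length, which is always allowed. Take the
rightmost vacancy line, and suppose that it does not run through the last gap of
every row. Choose a row in which its coordinate $\sigma$ is smallest. The line
enters gap $\sigma$ by a step to the left and leaves it by a step to the right,
and gap $\sigma+1$ exists and has $k=0$. Move the particle between these two gaps
two sites to the left. Its two left bonds change from $k=1$ to $k=0$. Its upper
right bond changes from 0 to 1, and its lower right bond from 0 to 1 or from $-1$
to 0. In the last case that bond now has length 2 and a neighbor of length 1.
All other bonds of length zero keep their neighbors. The move is therefore
allowed, and shifts the line to $\sigma+1$ in this row. Repeating these steps
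brings the line to the last gaps, where move iii) removes it. All the vacancy
lines can be removed in turn.

Once they are gone, move i) shifts faults in the same way. Starting with the
rightmost one, we can pack them into the last $m$ gaps of each row, and move iv)
then removes them one by one. Thus the dynamics is ergodic outside the glassy
region. Inside it, the sectors $\S$ are exactly the configurations of faults.

In the steady state of a sector, a configuration $C$ has probability
$e^{-\beta H(C)}/\Z_\S$, where
\be
\Z_\S(p,T)=\sum_{C\in\S}e^{-\beta H(C)}
\ee
is the pico-canonical partition function. Following \cite{DL}, we suppose that
the system is in equilibrium until it enters the glassy region at a point
$(p^*,T^*)$, so that
\be
{\rm Prob}(\S)=\frac{\Z_\S(p^*,T^*)}{\sum_{\S'}\Z_{\S'}(p^*,T^*)}.
\label{eqprob}
\ee
The Gibbs free energy of the glass is the quenched average
\be
\Phi_G(p,T)=-k_BT\sum_\S{\rm Prob}(\S)\log\Z_\S(p,T),
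\ee
and other observables are averaged over sectors with the same weights.

\section{The partition function of a sector}

Fix a sector with $m$ faults. We sum over the states $\tau$, and take out a
factor $1+\epsilon$ for each bond that is not inert. By rule c), a local pattern
that needs an excited bond then has weight $c$, and one that needs an unexcited
bond has weight $1-c$. This gives the weights in table~\ref{tab}. The vacancy
lines thus move in a medium whose weights are modified along every fault.

The weights of a single line at the vertex $F_i$ form the matrix
\be
\begin{pmatrix}1&1\\ c\,\eta(F_i)&1\end{pmatrix},
\ee
with rows $(a_i,r_{i+1})$ and columns $(r_i,b_{i+1})$. Its determinant is the
weight of the doubly occupied vertex. This is the free-fermion condition
\cite{fanwu}. To use it, put $a_0,\dots,a_{N-1},0$ on $N+1$ tracks. For
$i=N-1,\dots,0$ in turn, apply the vertex $F_i$ to tracks $i$ and $i+1$, and then
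the weight of $R_i$ to track $i$. At the end the tracks carry $b_0,\dots,b_N$.
The matrix elements of each operation between sets of occupied tracks are the
minors of its one-line matrix. By the Cauchy-Binet formula, the weight of the
whole zigzag is therefore a minor of $t(i,i')$, the weight for a single line to
go from gap $i$ to slot $i'$.

Let $t_j$ be this matrix for the zigzag above row $j$, restricted to the slots
that are real gaps. Summing over the occupied gaps of all rows, and using
eq.~(\ref{eqL}), we get
\begin{align}
\Z_\S&=A_m\det\left(1+x^{2M}t_0t_1\cdots t_{M-1}\right),\label{eqdet}\\
A_m&=(1+\epsilon)^{(2N-1)M}x^{2NM}\big(xe^{-\beta J}\big)^{mM}.\nonumber
\end{align}

This contains a product of random matrices. We evaluate it by choosing a
different basis in each row. Associate with gap $i$ of the lower row the
polynomial
\be
\psi_i(w)=w^{\,i-h_i}(w+c)^{h_i},
\ee
where $h_i$ is the number of faults in gaps $0,\dots,i-1$. Define $\psi'_i$ in
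the same way from the slots. We claim that
\be
\sum_{i'=0}^{N}t(i,i')\,\psi'_{i'}=(1+w)\,\psi_i,\qquad 0\le i<N,
\label{eqkey}
\ee
wherever the faults are.

A line from gap $i$ either goes to slot $i+1$, or enters the edge $r_i$. So the
left side of eq.~(\ref{eqkey}) is $\psi'_{i+1}+\chi_i$, where
\be
\chi_i=\left[1-c\,\eta(R_i)\right]
\left[\psi'_i+c\,\eta(F_{i-1})\,\chi_{i-1}\right]. \label{eqchi}
\ee
We show by induction that the second bracket equals $\psi_i$. The first $i$ gaps
contain the bonds up to $F_{i-1}$, and the first $i$ slots contain those up to
$R_{i-1}$. If $\eta(F_{i-1})=0$, which includes the case $i=0$, then
$\psi'_i=\psi_i$. If $\eta(F_{i-1})=1$, then $\eta(R_{i-1})=0$ by rule b). In this
case $\chi_{i-1}=\psi_{i-1}$ and $\psi'_i=w\psi_{i-1}$, so the bracket is
$(w+c)\psi_{i-1}=\psi_i$. This completes the induction. Finally, the first $i+1$
slots contain the bonds up to $R_i$, so $\psi'_{i+1}=[w+c\,\eta(R_i)]\psi_i$.
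Adding this to $\chi_i=[1-c\,\eta(R_i)]\psi_i$ gives eq.~(\ref{eqkey}).

In each row, $\psi_0,\dots,\psi_{N-1}$ is a basis of the polynomials of degree
less than $N$. For odd $j$, the slot that is dropped in forming $t_j$ is slot
$N$, whose polynomial is
\be
P(w)=w^{N-m}(w+c)^m.
\ee
For even $j$ it is slot 0, whose polynomial is 1. The polynomials of the other
slots are then $w$ times those of the gaps of row $j+1$. By eq.~(\ref{eqkey}),
$t_j$ represents in these two cases the linear maps
\begin{align}
Uf&=(1+w)f-f_{N-1}P, & &j\ {\rm odd},\\
Df&=\left[(1+w)f-f(0)\right]/w, & &j\ {\rm even},
\end{align}
where $f_{N-1}$ is the coefficient of $w^{N-1}$ in $f$. These maps depend on the
sector only through $m$. Since row $M$ is row 0, the product in eq.~(\ref{eqdet})
represents $(UD)^{M/2}$.

It remains to find the eigenvalues of $UD$, or equivalently of $DU$. Let
$z=e^{iq}$, with $0<q<\pi$, and suppose that $(1+z)P(z)$ is real. Then
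\be
f(w)=\frac{(1+w)P(w)-(1+z)P(z)}{(w-z)(w-1/z)}
\ee
is a monic polynomial of degree $N-1$. The denominator equals
$(1+w)^2-\lambda w$, with $\lambda=4\cos^2(q/2)$. Hence
$(1+w)Uf=\lambda wf-(1+z)P(z)$, and $DUf=\lambda f$. Define
\be
\phi(q)=\arg(1+ce^{iq})=\arctan\frac{\sin q}{1+e^{\beta E}+\cos q}.
\label{eqphi}
\ee
Since $\arg(z+c)=q-\phi(q)$, the reality condition is
\be
\Theta(q)\equiv(2N+1)\,q-2m\,\phi(q)=2\pi l, \label{eqquant}
\ee
with $l$ an integer. We have
\be
1-2\phi'(q)=\frac{1-c^2}{1+2c\cos q+c^2}>0, \label{eqpoisson}
\ee
so $\Theta$ increases strictly from $0$ to $(2N+1)\pi$. There is thus one root
$q_l$ for each $l=1,\dots,N$. These give $N$ distinct eigenvalues, which is all
of them. We conclude that, for every sector and every size,
\be
\Z_\S=A_m\prod_{l=1}^{N}\left[1+\left(2x^2\cos\frac{q_l}{2}\right)^{M}\right].
\label{eqZ}
\ee

As a check, take $N=2$, $M=4$, and one fault with coordinates
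$(0,\frac12,1,\frac12)$ or $(0,\frac12,0,\frac12)$. Multiplying the four
$2\times2$ matrices gives ${\rm Tr}\,t_0t_1t_2t_3=7-4c+c^2$ in both cases, as
eq.~(\ref{eqquant}) predicts. If the clause on falling bonds is left out of rule
c), the first trace becomes $7-5c+c^2$, and the second is unchanged. The
independence of $\Z_\S$ from the shapes of the faults is thus the result of a
cancellation between the two clauses.

The same calculation counts the sectors. At $c=0$ the vacancy lines are the same
walks as the faults, and $q_l=2\pi l/(2N+1)$. So the number $\Omega_m$ of sectors
with $m$ faults is given by
\be
\sum_m\Omega_m\,y^m=\prod_{l=1}^N
\left[1+y\left(2\cos\frac{\pi l}{2N+1}\right)^M\right]. \label{eqOmega}
\ee

\section{Equation of state}

We let $N$ and $M$ tend to infinity in any manner, and divide extensive
quantities by $NM$. Define $q_F\in[0,\pi)$ by
\be
\cos(q_F/2)=\min\left(1,\ e^{2\beta p}/2\right), \label{eqqF}
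\ee
and put $G(q)=\log[2x^2\cos(q/2)]$ for $q<q_F$, and $G(q)=0$ otherwise. The
logarithm of the $l$-th factor in eq.~(\ref{eqZ}) differs from $MG(q_l)$ by at
most $\log2$. As $G$ is non-increasing, $\sum_lG(q_l)$ differs from
$\int_0^\pi G\,d\Theta/2\pi$ by at most $G(0)$. Therefore, uniformly over all
sectors,
\begin{align}
\frac{\log\Z_\S}{NM}&=g-\frac mN\,\mu+O\Big(\frac1N+\frac1M\Big),
\label{eqlim}\\
g&=2\log(1+\epsilon)-2\beta p+\frac1\pi\int_0^{q_F}\!G(q)\,dq,\\
\mu&=\beta(p+J)+\frac1{2\pi}\int_0^{q_F}\!\phi(q)\tan\frac q2\,dq.
\label{eqmu}
\end{align}
In the last line we have integrated $G\phi'$ by parts. The quantity $k_BT\mu$ is
the free energy of a fault per row, and the integral in it is the contribution
of the vacancy lines.

Consider first the ergodic region. By eq.~(\ref{eqOmega}), $\Omega_m$ lies between
$\prod_{l\le m}[2\cos(\pi l/(2N+1))]^M$ and $2^N$ times this product. Hence
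$\log\Omega_m=NM[s(m/N)+o(1)]$, uniformly in $m$, where
\be
s(\alpha)=\int_0^\alpha\log\left(2\cos\frac{\pi a}2\right)da. \label{eqs}
\ee
The maximum of $s$ is $s(2/3)\approx0.323$, so the number of sectors grows
exponentially with the area. So does the number of particle arrangements in each
sector, since those with no excited bond already number $\sum_n\Omega_n$.

The equilibrium weight of $m$ faults is $\Omega_m\Z_\S$. The function
$s(\alpha)-\mu\alpha$ is strictly concave, and has its maximum at
\be
\alpha_{eq}(p,T)=\frac2\pi\arccos\left[\min\left(1,\ e^{\mu}/2\right)\right].
\label{eqalpha}
\ee
As $m$ takes only $N+1$ values, the probability that $m/N$ differs from
$\alpha_{eq}$ by more than any fixed amount is exponentially small in $NM$.

For $\mu<\log2$ there is a finite density of wandering faults. We call this
phase the liquid. For $\mu\ge\log2$ the fraction of bonds that join different
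sublattices tends to zero. All particles in a typical window of any fixed size
then lie on one sublattice, and we have a crystal. The freezing line is
$\mu(p,T)=\log2$. Since $\phi\ge0$, the crystal is stable whenever
$\beta(p+J)\ge\log2$.

Now let the liquid enter the glassy region at $(p^*,T^*)$. By
eq.~(\ref{eqprob}), $m/N$ is concentrated at
\be
\alpha^*=\alpha_{eq}(p^*,T^*),
\ee
and it keeps this value even where the equilibrium phase is the crystal.
Averaging eq.~(\ref{eqlim}), we get the quenched free energy
\be
\lim\frac{\Phi_G}{NM}=-k_BT\left[g(p,T)-\alpha^*\mu(p,T)\right].
\label{eqPhi}
\ee

The mean position of the piston in a sector follows from eq.~(\ref{eqZ}). With
$y_l=2x^2\cos(q_l/2)$, it is
\be
\langle L\rangle_\S=2N+m+2\sum_{l=1}^N\frac{y_l^M}{1+y_l^M},
\ee
and the variance of $L$ in the sector is at most $N$. For large $M$, the sum
counts the roots below $q_F$, and is $\Theta(q_F)/2\pi+o(N)$. Thus $L/N$ is
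self-averaging, and the area per particle is
\be
v=2+\alpha+\frac2\pi\left[q_F-\alpha\,\phi(q_F)\right]. \label{eqstate}
\ee
Together with eqs.~(\ref{eqphi}) and (\ref{eqqF}), this is the exact equation of
state. It describes the glass for $\alpha=\alpha^*$, the liquid for
$\alpha=\alpha_{eq}(p,T)$, and the crystal for $\alpha=0$.

For the energy we need the number of excited bonds. As $\log\Z_\S$ is convex in
$\log\epsilon$, and its limit is differentiable, this is given by applying
$\epsilon\,\partial_\epsilon$ to eq.~(\ref{eqlim}). We use
$\epsilon\,\partial_\epsilon c=c(1-c)$ and
$\partial_c\phi=\sin q/(1+2c\cos q+c^2)$, and do the integral with
eq.~(\ref{eqpoisson}). The mean energy per particle, without the term $pv$, is
\begin{align}
u&=J\alpha+E\,(2c-\alpha\,\delta),\label{eqenergy}\\
\delta&=\frac1{2\pi}\left[c\,q_F-(1+c)\,\phi(q_F)\right].\nonumber
\end{align}

Equation~(\ref{eqstate}) shows that the glass has a phase transition at the
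pressure $p_J=\frac12k_BT\log2$. For $p\ge p_J$ the density of vacancy lines is
zero. The glass is then jammed at $v=2+\alpha^*$, a value that varies continuously
with the preparation. For $p<p_J$ we have $dq_F/dp=-4\beta\cot(q_F/2)$, and
\be
-\frac{\partial v}{\partial p}=\frac{8\beta}\pi
\left[1-\alpha^*\phi'(q_F)\right]\cot\frac{q_F}2. \label{eqcomp}
\ee
As $p$ approaches $p_J$ from below,
\be
v-2-\alpha^*\simeq\frac8\pi\left(1-\frac{\alpha^*c}{1+c}\right)
\sqrt{\beta(p_J-p)}.
\ee
This is a Pokrovsky-Talapov singularity, with an amplitude that depends on the
history. There is no such transition in the one-dimensional model, and there can
be none if a sector consists of independent cells of bounded size.

The density is continuous at the glass point, but the compressibility is not. In
the liquid $\alpha$ also responds to the pressure. From eq.~(\ref{eqmu}),
$\partial\mu/\partial p=\beta[1-2\phi(q_F)/\pi]$. Using eq.~(\ref{eqalpha}), we
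find that $-\partial v/\partial p$ of the liquid at $(p^*,T^*)$ exceeds that of
the glass by
\be
\frac{2\beta}\pi\left[1-\frac{2\phi(q_F)}\pi\right]^2\cot\frac{\pi\alpha^*}2>0.
\ee

\section{Entropy}

As in \cite{DL}, the Gibbs entropy of the glass is the sum of a frozen part,
$-\sum_\S{\rm Prob}(\S)\log{\rm Prob}(\S)$, and the mean entropy within a sector.
By eq.~(\ref{eqZ}), all sectors with the same $m$ are equally likely. The frozen
part is therefore the mean of $\log\Omega_m$, up to a term of at most
$\log(N+1)$. Per particle, and in units of $k_B$,
\be
s_{frozen}=s(\alpha^*),
\ee
with $s$ given by eq.~(\ref{eqs}). This is positive for every glass made from the
liquid, and does not change inside the glassy region.

The entropy within a sector is $\log\Z_\S+\beta\langle H\rangle_\S$. Combining
eqs.~(\ref{eqlim}), (\ref{eqstate}) and (\ref{eqenergy}), we get, per particle,
\begin{align}
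s_{pico}={}&-2c\log c-2(1-c)\log(1-c)-\beta E\,\alpha^*\delta\nonumber\\
&+\frac1\pi\int_0^{q_F}\!\left[1-\alpha^*\phi'(q)\right]
\log\left(2\cos\frac q2\right)dq.
\end{align}
In the jammed glass only the first two terms remain. They are the entropy of the
internal states of the bonds.

\section{Discussion}

In one dimension, $\Z_\S$ depends on the sector through a single number because
the gaps can be permuted \cite{DL}. Here the same conclusion comes from
eq.~(\ref{eqkey}), which plays the part of the star-triangle relation: displacing
a fault changes the basis in one row, and leaves the spectrum alone. The faults
still scatter the vacancy lines, through the phase shift $\phi$, and this is why
the compressibility in eq.~(\ref{eqcomp}) remembers the preparation.

The model also has a supercooled liquid, in the restricted sense. Suppose that
$\Gamma_4=0$ while $\Gamma_1>0$. A hop changes only one row, and so cannot change
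$m$. By the argument given earlier, all configurations with the same $m$ are
connected. The faults then wander freely but cannot leave, and the liquid
persists where the crystal is stable. Its partition function is $\Omega_m\Z_\S$,
and it obeys eqs.~(\ref{eqstate}) and (\ref{eqenergy}) at fixed $\alpha$. It
differs from the glass in that the entropy $s(\alpha)$ is dynamically accessible.

We may add to $H$ any energy that depends only on the faults, such as a bending
energy, or an interaction of the kind studied in \cite{noh}. This multiplies each
$\Z_\S$ by a constant, and leaves $\langle L\rangle_\S$ unchanged. Since
eq.~(\ref{eqstate}) is linear in $\alpha$, it remains exact for the glass, with
$\alpha^*$ equal to the mean density of faults at preparation. Only
eq.~(\ref{eqalpha}) for this density is lost. The same holds for a
three-dimensional stack of layers, each with its own piston, coupled through their
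faults.

Some limitations should be noted. The two clauses of rule c) are matched so as to
make the model solvable. The particles stay in their rows, so the compression is
uniaxial and the liquid is a striped fluid of domain walls. The freezing
transition is continuous. Finally, our method does not apply to the model with
particles confined to square cells that was suggested in \cite{DL}, which remains
unsolved.

\end{document}
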